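\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, enumerate}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\back}{\backslash}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{A short construction of $p$-adic $L$-functions on metaplectic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mercuri interpolated $p$-adically the standard $L$-function of an ordinary Siegel cusp form of half-integral weight. We give a shorter proof, in which the measure is a limit of finite sums of Dirac masses. Holomorphic projection, distribution relations and Kummer congruences are not needed, and one calculation covers both halves of the critical strip, including the points previously left out. The normalisations in the original statement require correction. We supply the corrections and prove that the formula cannot hold as printed.
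\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent An Iwasawa main conjecture needs, on its analytic side, a bounded $p$-adic measure whose moments are the critical values of a complex $L$-function. For the standard $L$-function of a Siegel modular form of integral weight, such measures were constructed by Panchishkin \cite{Pan}, by B\"ocherer and Schmidt \cite{BS}, and in families by Liu \cite{Liu}. Half-integral weight was treated by Mercuri, first in degree one \cite{Mer1} and then in any degree $n$ \cite{Mer}. We know of no other proof of the latter result.

Mercuri follows Panchishkin's route. He builds a $p$-stabilisation inside a non-commutative Hecke ring, and applies holomorphic projection to a Rankin--Selberg kernel, separately on either side of the centre. He then defines distributions on primitive and imprimitive characters and verifies the Kummer congruences. We use the same integral, which is due to Andrianov--Kalinin \cite{AK} and Shimura \cite{Sh96}. We also keep Mercuri's observation that the relevant Eisenstein coefficients contain no Dirichlet $L$-values. The rest of the argument is replaced by three remarks.
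\begin{enumerate}[(1)]
\item The Hecke relation behind the $p$-stabilisation, which goes back to Andrianov \cite{And}, can be read off from Fourier coefficients after a dimension count.
\item Only non-singular Eisenstein coefficients survive the trace to a fixed level, and one formula gives them at every critical point. Their non-holomorphic part tends to zero $p$-adically as the auxiliary level grows, so it need not be projected away. This last principle is familiar from Hida \cite{Hida} and Courtieu--Panchishkin \cite{CP}.
\item What remains is a finite sum of Dirac masses with integral weights. Compactness provides a limit, which is the required measure.
\end{enumerate}
No lemma of \cite{Mer} is used. The results we quote in the construction are standard complex-analytic facts, mostly Shimura's, and are stated where they are needed.

Our Theorem \ref{main} is the main theorem of \cite{Mer} \emph{with its normalisations corrected}, both in the interpolation factor and in the definition of $p$-ordinary. We do not prove the formula as printed, because it is false (Proposition \ref{false}). The corrected theorem is proved for all the weights, characters and critical points of \cite{Mer}, and for some that are excluded there. All comparisons refer to the arXiv version of January 2019.

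Sections \ref{forms} and \ref{Lfun} are preliminary, and Section \ref{stab} treats the $p$-stabilisation. The kernel is set up in Section \ref{trace}, and its Fourier expansion is computed in Sections \ref{theta} and \ref{eis}. Section \ref{interp} contains the main theorem, its proof, and the comparison with \cite{Mer}.

\section{Siegel modular forms}\label{forms}

\noindent This section fixes notation, in classical rather than adelic language.

For square matrices put $|X|=\det X$, $\tilde X=(X^T)^{-1}$, $\sigma[X]=X^T\sigma X$ and $e(X)=\exp(2\pi i\tr X)$. Let $S$ be the space of rational symmetric $n\times n$ matrices, $S(\ZZ)$ its integral elements, and $S^\vee$ the lattice dual to $S(\ZZ)$ under the trace. Points of the Siegel half-space $\HH_n$ are written $z=x+iy$, and
\[
\Delta(z)=|y|,\qquad Y=(4\pi y)^{-1},\qquad \Gamma_n(s)=\pi^{n(n-1)/4}\prod_{h=0}^{n-1}\Gamma(s-\tfrac h2).
\]
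Complex powers of $|z/i|$ are taken with the branch of the logarithm that is real when $x=0$.

Write $a_\gamma,b_\gamma,c_\gamma,d_\gamma$ for the blocks of a symplectic matrix, and let $P$ be the subgroup $c_\gamma=0$. For positive even integers $A,B$, let $\Gamma[A,B]\subseteq Sp_n(\ZZ)$ be defined by $A\mid b_\gamma$ and $B\mid c_\gamma$. Put $\vartheta(z)=\sum_{v\in\ZZ^n}e(z[v]/2)$. For $\kappa\in\frac12\ZZ$, with integer part $[\kappa]$, the factor of automorphy is
\[
j^\kappa_\gamma(z)=|c_\gamma z+d_\gamma|^{[\kappa]}\big(\vartheta(\gamma z)/\vartheta(z)\big)^{2(\kappa-[\kappa])}.
\]
For $\Gamma=\Gamma[A,B]$ and a Dirichlet character $\varphi$ modulo $AB$, let $C_\kappa(\Gamma,\varphi)$ consist of the smooth $F$ with $F(\gamma z)=\varphi(|d_\gamma|)j_\gamma^\kappa(z)F(z)$ for all $\gamma\in\Gamma$. Let $\mathcal S_\kappa(\Gamma,\varphi)$ be the subspace of holomorphic cusp forms. These have expansions $\sum c_F(\sigma)e(\sigma z)$ over $0<\sigma\in A^{-1}S^\vee$. Put
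\[
F^\iota(z)=|z/i|^{-\kappa}F(-z^{-1}),\qquad
(F,G)_\Gamma=\int_{\Gamma\back\HH_n}F\,\overline G\,\Delta^{\kappa-n-1}\,dx\,dy .
\]
Since $\vartheta^\iota=\vartheta$, the map $F\mapsto F^\iota$ takes $C_\kappa(\Gamma[A,B],\varphi)$ to $C_\kappa(\Gamma[B,A],\bar\varphi)$, and it preserves the pairing. The pairing divided by the volume of $\Gamma\back\HH_n$ is written $\langle\ ,\ \rangle$.

Fix a weight $k\in\frac12+\ZZ$ with $k>n$. For even $N$, let $\mathcal N$ be the space of $F\in C_k(\Gamma[N,N],\varphi)$ that are slowly increasing at every cusp and have an expansion
\[
F(z)=\sum_{\sigma\in N^{-1}S^\vee}c_F(\sigma,Y)e(\sigma z),
\]
in which each $c_F(\sigma,Y)$ is a polynomial in $Y$ of degree at most $n(k-n)$.

\begin{lemma}\label{functional}
Every linear functional on $\mathcal N$ is a finite sum $F\mapsto\sum_hC_h\,c_F(\sigma_h,Y_h)$ with $C_h\in\CC$, $\sigma_h\in N^{-1}S^\vee$ and $Y_h\in S(\ZZ)$.
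\end{lemma}

\begin{proof}
The elements of $\mathcal N$ are nearly holomorphic modular forms of fixed weight and level and of bounded degree, so $\mathcal N$ is finite-dimensional \cite[Lemma 14.3]{Sh00}. The functionals $c_F(\sigma,Y)$ with $Y\in S(\ZZ)$ separate points, and hence span the dual.
\end{proof}

\section{The complex $L$-function}\label{Lfun}

\noindent Here we recall the standard $L$-function and its relation to Fourier coefficients.

Let $f\in\mathcal S_k(\Gamma[A,B],\psi)$ be a non-zero Hecke eigenform, with Satake parameters $\lambda_{q,1},\dots,\lambda_{q,n}$ at each prime $q$ as in \cite{Sh95}, and put $\cc=AB$. (The ideals $\mathfrak b^{-1}$ and $\mathfrak{bc}$ of \cite{Mer} are $A\ZZ$ and $B\ZZ$.) Fix a prime $p\nmid\cc$; it is odd. Throughout, $\chi$ is a primitive Dirichlet character of conductor $p^\ell>1$, and $\mu\in\{0,1\}$ is defined by $\psi\chi(-1)=(-1)^{[k]+\mu}$. All Euler factors at $p$ are omitted. Set
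\[
L(s,f,\bar\chi)=\prod_{q\mid\cc}\prod_{h=1}^n\big(1-\lambda_{q,h}\bar\chi(q)q^{n-s}\big)^{-1}
\prod_{q\nmid\cc}\prod_{h=1}^n\prod_{\pm}\big(1-\lambda_{q,h}^{\pm1}\psi\bar\chi(q)q^{n-s}\big)^{-1}.
\]

For $0<\tau\in A^{-1}S^\vee$, let $\rho_\tau$ be the character of $\QQ\big(\sqrt{(-1)^{[n/2]}|2\tau|}\big)$, and put $\eta=\psi\bar\chi\rho_\tau$. Writing $L_C$ for a Dirichlet $L$-function without its factors at the primes dividing $Cp$, define
\[
\Lambda_C(s)=\begin{cases}
\prod_{h=1}^{n/2}L_C\big(2s-n-2h+1,(\psi\bar\chi)^2\big)&\text{if $n$ is even},\\[3pt]
L_C(s-\frac n2,\eta)\prod_{h=1}^{(n-1)/2}L_C\big(2s-n-2h,(\psi\bar\chi)^2\big)&\text{if $n$ is odd}.
\end{cases}
\]
Let $\mathcal X$ be the set of integral $n\times n$ matrices of positive determinant, and for a cusp form $F$ put
\[
D(s,\tau,F)=\sum_{X\in\mathcal X/SL_n(\ZZ)}\bar\chi(|X|)\,c_F(\tau[X])\,|X|^{n+1-k-s}.
\]
Shimura's form of the Andrianov--Kalinin identity \cite[Theorem 5.1 and Corollary 5.2]{Sh95} states that, for large $\operatorname{Re}s$,
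\begin{equation}\label{AK}
g_\tau(s)\Lambda_\cc(s)D(s,\tau,f)=L(s,f,\bar\chi)\sum_{X\in SL_n(\ZZ)\back\mathcal X}\mathfrak m(X)\,\bar\chi(|X|)\,|X|^{-s}\,c_f(\tau[X^{-1}]).
\end{equation}
The sum on the right is finite. Its coefficients $\mathfrak m(X)$ do not depend on $\tau$ or $\chi$, and $\mathfrak m(I_n)=1$. The factor $g_\tau(s)$ is a finite product $\prod_{q\ne p} g_{\tau,q}(\bar\chi(q)q^{-s})$ of polynomials with algebraic coefficients and constant term $1$. Each $g_{\tau,q}$ is independent of $\chi$, and depends on $\tau$ only through its class under $GL_n(\ZZ_q)$.

\section{The $p$-stabilisation}\label{stab}

\noindent We now pass from $f$ to an eigenvector of the operator $U$ given by $c_{F|U}(\sigma)=c_F(p^2\sigma)$ for $\sigma\in A^{-1}S^\vee$. This is a multiple of a Hecke operator of level $\cc p$, so it preserves $\mathcal S_k(\Gamma[A,Bp],\psi)$. For $\eps\in\{\pm1\}^n$ put
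\[
\alpha_\eps=\psi(p)^np^{nk-\frac{n(n+1)}2}\lambda_{p,1}^{\eps_1}\cdots\lambda_{p,n}^{\eps_n},\qquad\alpha=\alpha_{(1,\dots,1)},
\]
and define
\[
f_0=f\,\Big|\prod_{\eps\ne(1,\dots,1)}\alpha^{-1}(U-\alpha_\eps).
\]
Expanding the product in powers of $U$ gives the $p$-stabilisation of \cite[\S4]{Mer}.

We recall how the Satake parameters are defined \cite[\S\S2, 4]{Sh95}. The Hecke algebra at $p$ has as a basis the double cosets $T$ of $\diag[\tilde v,v]$, where $v=\diag[p^{a_1},\dots,p^{a_n}]$ and $a_1\ge\dots\ge a_n\ge0$. Call $a_1$ the \emph{height} of $T$. The action is a finite sum
\[
(f|T)(z)=\sum_\gamma\zeta_\gamma\,\bar\psi(|d_\gamma|)\,|d_\gamma|^{-k}f(\gamma z).
\]
Here the $\zeta_\gamma$ are roots of unity, $\gamma\in P$, and $p^{a_1}\gamma$ is integral with upper right block divisible by $A$. Each $d_\gamma$ is upper triangular with diagonal $p^{e_1},\dots,p^{e_n}$. The formal sum $\Phi(T)=\sum_\gamma\zeta_\gamma\,SL_n(\ZZ)d_\gamma$ lies in the Hecke algebra of $GL_n$ at $p$. On that algebra the linear map
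\[
\omega_0:SL_n(\ZZ)d\longmapsto\prod_{h=1}^n(p^{-h}x_h)^{e_h}
\]
is injective. The Satake map $\omega=\omega_0\circ\Phi$ is also injective, its values are invariant under permutations and inversions of the $x_h$, and $f|T=\omega(T)(\lambda_p)f$.

\begin{proposition}\label{eigen}
We have $f_0|U=\alpha f_0$.
\end{proposition}

\begin{proof}
The span of the double cosets of height at most $h$ is mapped by $\omega$ into the invariant Laurent polynomials with all exponents in $[-h,h]$. Both spaces have a basis indexed by $h\ge a_1\ge\dots\ge a_n\ge0$, so this map is onto. Write
\[
\prod_\eps\big(Z-p^{\frac{n(n+1)}2}x^\eps\big)=\sum_ht_hZ^h,\qquad x^\eps=x_1^{\eps_1}\cdots x_n^{\eps_n}.
\]
As $\prod_\eps x^\eps=1$, the coefficient $t_h$ is a multiple of the $h$th elementary symmetric function of the $x^{-\eps}$. Hence $t_h=\omega(T_h)$, where $T_h$ involves only heights at most $h$.

Fix $\sigma\in A^{-1}S^\vee$. If $\gamma$ occurs in $T_h$, then the coefficient of $f(\gamma z)$ at $p^{2h}\sigma$ is
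\[
e(p^{2h}\sigma d_\gamma^Tb_\gamma)\,c_f(p^{2h}d_\gamma\sigma d_\gamma^T),
\]
and the exponential is $1$ because $p^{2h}d_\gamma^Tb_\gamma\in AS(\ZZ)$. Let $\Psi$ be the linear functional that sends $SL_n(\ZZ)d$ to $\bar\psi(|d|)|d|^{-k}c_f(d\sigma d^T)$. Let $\Phi_h$ be obtained from $p^{n(n+1)h}\Phi(T_h)$ by replacing each $d$ with $p^hd$. Comparing coefficients at $p^{2h}\sigma$ in $f|T_h=t_h(\lambda_p)f$ gives
\[
u^ht_h(\lambda_p)\,c_f(p^{2h}\sigma)=\Psi(\Phi_h),\qquad u=\bar\psi(p)^np^{n(n+1-k)}.
\]
Now $\omega_0(\sum_h\Phi_h)=\sum_ht_h\cdot(p^{n(n+1)/2}x_1\cdots x_n)^h=0$, so $\sum_h\Phi_h=0$. Therefore $f$ is killed by $\sum_ht_h(\lambda_p)(uU)^h=\prod_\eps u(U-\alpha_\eps)$, which is the claim.
\end{proof}

From now on assume that $c_{f_0}(\tau)\ne0$, and let $\ft$ be a positive integer such that $\ft(2\tau)^{-1}$ is integral. Replacing $\tau$ by $\tau[X^{-1}]$, with $X\in\mathcal X$, changes neither $\rho_\tau$ nor this property of $\ft$. After finitely many such replacements we may suppose that $c_{f_0}(\tau)\neq0$ and $c_{f_0}(\tau[X^{-1}])=0$ whenever $|X|>1$. Put
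\[
\Lambda_\tau(s)=\Lambda_\cc(s)/\Lambda_{\cc\ft}(s),\qquad Z(s)=\Lambda_{\cc\ft}(s)D(s,\tau,f_0).
\]

\begin{corollary}\label{euler}
We have $g_\tau(s)Z(s)=c_{f_0}(\tau)\,L(s,f,\bar\chi)/\Lambda_\tau(s)$.
\end{corollary}

\begin{proof}
By definition $c_{f_0}(\sigma)$ is a fixed linear combination of the $c_f(p^{2h}\sigma)$, whenever $\sigma$ is $p$-integral. Apply (\ref{AK}) to each $p^{2h}\tau$ and take the same combination; the factors $g_\tau$ and $\Lambda_\cc$ do not change with $h$. As only $X$ with $p\nmid|X|$ occur, we obtain (\ref{AK}) with the coefficients of $f_0$ in place of those of $f$. On the right only $X=I_n$ then contributes.
\end{proof}

\section{The Rankin--Selberg integral and its trace}\label{trace}

\noindent In this section $Z(s)$ is written as an integral whose level does not depend on $\chi$.

Put $\tau^*=(4\tau)^{-1}$. Fix a power $N$ of $p\cc\ft$ such that $N\tau$ and $N\tau^*$ are integral and the conductor of $\rho_\tau$ divides $N$. Take an integer $r$ with $r\ge\ell$ and $r>\ord_pN$, and put
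\begin{gather*}
M=Np^{2r},\qquad\Gamma_r=\Gamma[N,M],\qquad\tau_1=p^{2(r-\ell)}\tau,\qquad\kappa=k-\tfrac n2-\mu,\\
a=\tfrac{s+k-n-\mu}2,\qquad b=\tfrac{s-k+\mu}2,\qquad w=\tfrac{s+k+\mu-n-1}2 .
\end{gather*}
Note that $a-b=\kappa$, $a+b=s-\frac n2$ and $\eta(-1)=(-1)^{[\kappa]}$. Define
\begin{align*}
\theta(z)&=\sum_{X\in M_n(\ZZ)}\bar\chi(|X|)\,|X|^\mu\,e(\tau_1[X]z),\\
\mathcal E(z,s)&=\Lambda_N(s)\sum_{\gamma\in P\cap\Gamma_r\back\Gamma_r}\eta(|d_\gamma|)\,j_\gamma^\kappa(z)^{-1}\Delta(\gamma z)^b .
\end{align*}
Since $N\tau_1$ and $Mp^{-2\ell}(4\tau_1)^{-1}$ are integral, $\theta$ is a modular form in $C_{n/2+\mu}(\Gamma_r,\bar\chi\rho_\tau)$ \cite[Proposition 2.1]{Sh96}. The series $\mathcal E\in C_\kappa(\Gamma_r,\bar\eta)$ continues meromorphically in $s$. Once its poles are cleared, it is smooth in $z$ and slowly increasing, locally uniformly in $s$ \cite[IV.1]{MW}. Put
\[
\mathcal T(z,s)=\sum_{u\in NS(\ZZ)/MS(\ZZ)}(\theta\mathcal E)^\iota(z+u,s).
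\]
Thus $\mathcal T$ is $p^{rn(n+1)}$ times the part of the Fourier series of $\theta^\iota\mathcal E^\iota$ indexed by $N^{-1}S^\vee$. Finally, let $f_0^c(z)=\overline{f_0(-\bar z)}$, a cusp form of character $\bar\psi$, and put
\[
\mathcal L(F)=\big(F,(f_0^c)^\iota\big)_{\Gamma[N,N]} .
\]
This functional is independent of $\chi$, $r$ and $s$.

\begin{proposition}\label{RS}
The function $\mathcal T(\cdot,s)$ lies in $C_k(\Gamma[N,N],\psi)$, and
\[
\mathcal L(\mathcal T(\cdot,s))=2N^{\frac{n(n+1)}2}\,\Gamma_n(w)\,|4\pi\tau_1|^{-w}\,\alpha^{r-\ell}Z(s).
\]
\end{proposition}

\begin{proof}
We have $(\theta\mathcal E)^\iota\in C_k(\Gamma[M,N],\psi)$. The translations by $u$ represent $\Gamma[M,N]\back\Gamma[N,N]$, because $a_\gamma$ is invertible at $p$ for $\gamma\in\Gamma[N,N]$. So $\mathcal T$ is the trace of $(\theta\mathcal E)^\iota$, and $\mathcal L(\mathcal T)=(\theta\mathcal E,f_0^c)_{\Gamma_r}$. For large $\operatorname{Re}s$, unfold $\mathcal E$ and integrate over $x$ to obtain
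\[
\Lambda_N(s)N^{\frac{n(n+1)}2}\int_{GL_n(\ZZ)\back\{y>0\}}\sum_X\bar\chi(|X|)|X|^\mu c_{f_0}(\tau_1[X])\,e^{-4\pi\tr(\tau_1[X]y)}|y|^{w-\frac{n+1}2}dy .
\]
By Proposition \ref{eigen}, $c_{f_0}(\tau_1[X])=\alpha^{r-\ell}c_{f_0}(\tau[X])$. The group $GL_n(\ZZ)$ acts freely on the non-singular $X$, and it preserves their coefficients by the choice of $\mu$. Since $-I_n$ acts trivially on $y$, we get twice a sum over $\mathcal X/SL_n(\ZZ)$ of integrals over all $y>0$. These equal $\Gamma_n(w)|4\pi\tau_1[X]|^{-w}$, and $\mu-2w=n+1-k-s$.
\end{proof}

\section{Inversion of the theta series}\label{theta}

\noindent The expansion of $\theta^\iota$ is a classical application of Poisson summation. We include it because the constants matter. Put
\[
G_n(\bar\chi)=\sum_{V\in M_n(\ZZ/p^\ell\ZZ)}\bar\chi(|V|)\,e(V/p^\ell).
\]

\begin{lemma}\label{inv}
We have $G_n(\bar\chi)\neq0$ and
\[
\theta^\iota(z)=(-i)^{n\mu}|2\tau|^{-\frac n2-\mu}\,p^{n\ell\mu-rn(n+2\mu)}G_n(\bar\chi)\sum_{X\in M_n(\ZZ)}\chi(|X|)\,|X|^\mu\,e(p^{-2r}\tau^*[X]z).
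\]
\end{lemma}

\begin{proof}
First,
\begin{equation}\label{gauss}
\sum_{V}\bar\chi(|V|)\,e(X^TV/p^\ell)=\chi(|X|)\,G_n(\bar\chi).
\end{equation}
If $p\nmid|X|$, substitute $\tilde XV$ for $V$. Otherwise choose vectors with $X^Tv\equiv0\pmod p$ and $v'^Tv=1$. Since $\chi$ is primitive, some $W=I_n+tp^{\ell-1}vv'^T$ has $\chi(|W|)\ne0,1$, and substituting $WV$ for $V$ shows that the sum vanishes. Fourier inversion now gives $G_n(\bar\chi)\ne0$.

It suffices to take $z=iy$. The polynomial $|X|^\mu$ is harmonic of degree $n\mu$, so $|X|^\mu e^{-\pi\tr(X^TX)}$ is an eigenfunction of the Fourier transform with eigenvalue $(-i)^{n\mu}$. After a linear change of variables, the transform of $|X|^\mu e(-\tau_1[X]z^{-1})$ is therefore
\[
(-i)^{n\mu}|2\tau_1|^{-\frac n2-\mu}|y|^{\frac n2+\mu}\,|X|^\mu\,e\big((4\tau_1)^{-1}[X]z\big).
\]
Poisson summation on the classes modulo $p^\ell$ evaluates this at $X/p^\ell$, with weight $p^{-\ell n^2}$ times (\ref{gauss}). The total exponent of $p$ is $-\ell n^2-n\ell\mu-(r-\ell)n(n+2\mu)=n\ell\mu-rn(n+2\mu)$.
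\end{proof}

\section{Fourier expansions of the Eisenstein series and the kernel}\label{eis}

\noindent We now expand $\mathcal E^\iota$ and evaluate $\mathcal T$ at the critical points.

The map $\gamma\mapsto u=d_\gamma^{-1}c_\gamma$ identifies $P\cap\Gamma_r\back\Gamma_r$ with the set of $u\in S$ such that $u/M$ is integral at every prime dividing $N$. Choose $\gamma$ with $|d_\gamma|>0$. Then $|d_\gamma|=\den(u)$, the product of the denominators of the elementary divisors of $u$, and
\[
j_\gamma^\kappa(z)=\zeta(u)\den(u)^\kappa|I_n+uz|^\kappa ,
\]
where the last factor tends to $1$ as $z\to0$. Here $\zeta(u)$ is $1$ for odd $n$ and a normalised quadratic Gauss sum for even $n$. Both $\zeta(u)$ and $\den(u)$ depend only on $u$ modulo $MS(\ZZ)$. Substituting $-z^{-1}$ for $z$ gives, for large $\operatorname{Re}s$,
\[
\mathcal E^\iota(z,s)=\Lambda_N(s)|y|^b\sum_u\zeta(u)^{-1}\eta(\den u)(\den u)^{\frac n2-s}\,|y-i(x-u)|^{-a}|y+i(x-u)|^{-b}.
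\]
Poisson summation over $MS(\ZZ)$ turns this into
\begin{equation}\label{fourier}
\mathcal E^\iota(z,s)=M^{-\frac{n(n+1)}2}\sum_{\sigma\in M^{-1}S^\vee}Q(\sigma,s)\,|y|^b\xi(y,\sigma;a,b)\,e(\sigma x),
\end{equation}
where
\begin{align*}
Q(\sigma,s)&=\Lambda_N(s)\sum_{u\bmod MS(\ZZ)}\zeta(u)^{-1}\eta(\den u)(\den u)^{\frac n2-s}e(-\sigma u),\\
\xi(y,\sigma;a,b)&=\int e(-\sigma x)\,|y-ix|^{-a}|y+ix|^{-b}\,dx .
\end{align*}

We quote two results of Shimura, both for \emph{non-singular} $\sigma$. The first is the evaluation of the Siegel series \cite[Propositions 16.9 and 16.10]{Sh00}. Since $2\kappa+n$ is odd, no Dirichlet $L$-function is left over, and
\begin{equation}\label{siegel}
Q(\sigma,s)=\sum_tQ_t(\sigma)\,\eta(t)\,t^{\frac12-s}.
\end{equation}
This is a finite sum over positive integers $t$ prime to $N$, and the numbers $Q_t(\sigma)\in\ZZ[1/t]$ do not depend on $\chi$ or $s$.

The second is \cite[\S1 and Theorem 4.2]{Sh82}. The function $\xi$ is entire in $(a,b)$. If $\sigma$ has a negative eigenvalue, then $\Gamma(b)\xi$ is entire too. If $\sigma>0$, $\operatorname{Re}a>\frac{n-1}2$ and $\operatorname{Re}b$ is large, then, with $g=4\pi y$,
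\begin{equation}\label{xi}
\xi=\frac{2^{-\frac{n(n-1)}2}(2\pi)^{n(a+b)}}{\Gamma_n(a)\Gamma_n(b)}\,e^{-2\pi\tr(\sigma y)}\int_{v>0}e^{-\tr(gv)}|\sigma+v|^{a-\frac{n+1}2}|v|^{b-\frac{n+1}2}dv .
\end{equation}

Call $m\in\frac12+\ZZ$ \emph{critical for $\chi$} if
\[
2n+1-k\le m\le k\qquad\text{and}\qquad\psi\chi(-1)=(-1)^{[m]} .
\]
For such $m$ put $s=m$ and $j=m+k-2n-1$. Then $j\equiv k-m\equiv\mu\pmod2$, so
\begin{equation}\label{params}
\beta:=a-\tfrac{n+1}2=\tfrac{j-\mu}2\quad\text{and}\quad-b\quad\text{are non-negative integers,}\qquad w=\beta+\mu+\tfrac n2 .
\end{equation}
This holds on both sides of the centre, which is why one calculation is enough.

\begin{lemma}\label{arch}
Let $s=m$ be critical and $\sigma$ non-singular. Then $\xi=0$ unless $\sigma>0$, in which case
\[
|y|^b\xi(y,\sigma;a,b)=2^{n\kappa-\frac{n(n-1)}2}\pi^{na}\,\Gamma_n(a)^{-1}R_m(\sigma,Y)\,e^{-2\pi\tr(\sigma y)} .
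\]
Here $R_m$ is a polynomial with rational coefficients, homogeneous of degree $n\beta$ in $(\sigma,Y)$, and $R_m(\sigma,0)=|\sigma|^\beta$.
\end{lemma}

\begin{proof}
The vanishing holds because $\Gamma$ has a pole at $b$. For $\sigma>0$, keep $a$ fixed and let $b$ vary. Let $\partial$ be the symmetric matrix of derivatives in $g$ such that $\partial e^{-\tr(gv)}=-ve^{-\tr(gv)}$. The integral in (\ref{xi}) is then $\Gamma_n(b)\,|\sigma-\partial|^\beta|g|^{-b}$. This gives the formula with
\[
R_m=|g|^b\,|\sigma-\partial|^\beta|g|^{-b},
\]
first for large $\operatorname{Re}b$ and then for all $b$. We have $\partial|g|=|g|Y$, and the derivatives of the entries of $Y=g^{-1}$ are quadratic forms in $Y$. So each derivative raises the degree in $Y$ by one, and the coefficients lie in $\QQ[b]$.
\end{proof}

Write $\doteq$ for equality up to a non-zero constant independent of $\chi$, $m$ and $r$, and hence of $\mu$. Let $\mathcal N$ be the space of Section \ref{forms}, with character $\psi$.

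\begin{proposition}\label{kernel}
If $m$ is critical for $\chi$, then $\mathcal T(\cdot,s)$ is holomorphic at $s=m$, and
\[
\mathcal T(\cdot,m)\doteq(-i)^{n\mu}|4\tau|^{-\mu}\,\pi^{na}\,\Gamma_n(a)^{-1}\,p^{n\ell\mu-2rnw}\,G_n(\bar\chi)\,H .
\]
Here $H\in\mathcal N$ has coefficients
\begin{equation}\label{H}
c_H(\sigma,Y)=\sum_X\chi(|X|)\,|X|^\mu\,Q(\sigma-p^{-2r}\tau^*[X],m)\,R_m\big(p^{2r}\sigma-\tau^*[X],\,p^{2r}Y\big),
\end{equation}
the sum being over the finitely many $X\in M_n(\ZZ)$ with $p\nmid|X|$ and $\tau^*[X]<p^{2r}\sigma$.
\end{proposition}

\begin{proof}
By Lemma \ref{inv}, the coefficient of $\mathcal T$ at $\sigma\in N^{-1}S^\vee$ involves only the coefficients of $\mathcal E^\iota$ at the indices
\[
\sigma-p^{-2r}\tau^*[X]=-p^{-2r}\tau^*[X]\,\big(I_n-4p^{2r}X^{-1}\tau\tilde X\sigma\big),\qquad p\nmid|X| .
\]
The last factor is congruent to $I_n$ modulo $p$, because $r>\ord_pN$. So these indices are non-singular, and the corresponding coefficients in (\ref{fourier}) are entire in $s$. Expand $\mathcal E^\iota$ in a Laurent series at $s=m$, each of whose terms is smooth in $z$. The polar terms contribute nothing to $\mathcal T$. The contribution of the constant term is given by Lemma \ref{arch}, which yields (\ref{H}) on extracting $p^{-2rn\beta}$ from $R_m$. As $\mathcal T(\cdot,m)$ is slowly increasing and $n\beta\le n(k-n)$, we have $H\in\mathcal N$.

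It remains to collect constants. The factor $p^{rn(n+1)}$ from the trace cancels the power of $p^r$ in $M^{-n(n+1)/2}$. Next, $|2\tau|^{-\mu}2^{n\kappa}\doteq|4\tau|^{-\mu}$. Finally, $rn(n+2\mu)+2rn\beta=2rnw$.
\end{proof}

\section{$p$-adic interpolation}\label{interp}

\subsection{Measures and the main theorem}

Fix an embedding $\iota_p:\overline\QQ\to\CC_p$ and extend it to a field isomorphism $\CC\to\CC_p$. Outside the statement of the theorem it is left implicit. A \emph{measure} is a bounded $\CC_p$-linear functional on the continuous functions $\ZZ_p^\times\to\CC_p$. Its restriction to continuous characters is a bounded $\CC_p$-analytic function. Let $x_p$ be the inclusion of $\ZZ_p^\times$ in $\CC_p^\times$, and let $\delta_t$ be the Dirac mass at $t$.

\begin{lemma}\label{unique}
Let $h\in\ZZ$. A measure $\nu$ that kills $\chi x_p^h$ for every non-trivial $\chi$ is zero.
\end{lemma}

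\begin{proof}
The measure $x_p^h\nu$ gives each class modulo $p^r$ the mass $C/((p-1)p^{r-1})$, where $C$ is its total mass. Boundedness forces $C=0$.
\end{proof}

We say that $f$ is \emph{$p$-ordinary} if its Satake parameters are labelled so that $|\alpha|_p=1$.

\begin{theorem}\label{main}
Let $k>n$ be a half-integral weight and $p\nmid\cc$ a prime, and let $f\in\mathcal S_k(\Gamma[A,B],\psi)$ be a $p$-ordinary Hecke eigenform. Suppose that $c_{f_0}(\tau)\ne0$ and that $\ft(2\tau)^{-1}$ is integral. There is a unique measure $\nu_f$ on $\ZZ_p^\times$ with the following property. Let $\chi$ be primitive of conductor $p^\ell>1$, let $m\in\frac12+\ZZ$ satisfy $2n+1-k\le m\le k$, and put $j=m+k-2n-1$. If $\psi\chi(-1)=(-1)^{[m]}$, then
\begin{equation}\label{formula}
\int_{\ZZ_p^\times}\chi x_p^{[m]}\,d\nu_f=\iota_p\left[\frac{\prod_{h=0}^{n-1}(j+h)!}{(-2i)^{nj}}\cdot\frac{p^{n\ell(k+m-n-1)}}{\alpha^\ell\,G_n(\bar\chi)}\cdot\frac{L(m,f,\bar\chi)}{\Lambda_\tau(m)\,\pi^{n(k+m-n)}\langle f,f\rangle}\right],
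\end{equation}
and otherwise the integral is zero. The values for any one $m$ determine $\nu_f$.
\end{theorem}

\begin{remark}
By $L(m,f,\bar\chi)/\Lambda_\tau(m)$ we mean the value of $L/\Lambda_\tau$ at $m$, which the proof shows to be finite. Suppose that $f$ has algebraic Fourier coefficients, that $k>2n$, and that $m$ is one of the points treated in \cite{Mer}. Then the bracket is algebraic, by the earlier results \cite[Theorem 28.8]{Sh00} and \cite[Theorem 7.8]{Mer2} on which \cite{Mer} also relies. Its image therefore does not depend on the extension of $\iota_p$. Algebraicity plays no part in the proof below.
\end{remark}

\subsection{Proof of Theorem \ref{main}}

Uniqueness is Lemma \ref{unique}. For existence, let $m$ be critical for $\chi$. Propositions \ref{RS} and \ref{kernel} show that $Z$ is holomorphic at $m$. On comparing them the factors $p^{-2rnw}$ cancel, and by (\ref{params}) we are left with
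\[
\mathcal L(H)\doteq i^{n\mu}|\tau^*|^{\beta}\cdot\frac{\Gamma_n(a)\Gamma_n(w)}{\pi^{n(a+w)}}\cdot\frac{p^{n\ell(j+n)}}{G_n(\bar\chi)}\,\alpha^{r-\ell}Z(m).
\]
We have $i^{n\mu}|\tau^*|^\beta=i^{nj}|{-\tau^*}|^\beta$. For either value of $\mu$ we also have $\{a,w\}=\{\frac{j+n}2,\frac{j+n+1}2\}$, so the duplication formula gives
\[
\Gamma_n(a)\Gamma_n(w)\,\pi^{-n(a+w)}\doteq(2\pi)^{-nj}\prod_{h=0}^{n-1}(j+h)! .
\]
Now apply Lemma \ref{functional} to $\mathcal L$. We obtain finitely many $C_h,\sigma_h,Y_h$, independent of $\chi$, $m$ and $r$, such that
\begin{equation}\label{key}
\alpha^r\,W(\chi,m)=|{-\tau^*}|^{-\beta}\sum_hC_h\,c_H(\sigma_h,Y_h),
\end{equation}
where
\[
W(\chi,m)=\frac{\prod_{h=0}^{n-1}(j+h)!}{(-2\pi i)^{nj}}\cdot\frac{p^{n\ell(j+n)}}{\alpha^\ell G_n(\bar\chi)}\,Z(m).
\]
Ordinarity has not been used so far.

For each $\sigma=\sigma_h$ define a finite sum of Dirac masses,
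\[
\nu_{r,\sigma}=\sum_X\sum_t|X|^{[k]-2n}\,Q_t(\sigma-p^{-2r}\tau^*[X])\,\psi\rho_\tau(t)\,\delta_{|X|/t},
\]
with $X$ as in (\ref{H}) and $t$ as in (\ref{siegel}). It does not depend on $\chi$ or $m$, and its weights lie in the compact ring $\mathcal O=\ZZ_p[\psi]$. Since $R_m$ is a fixed polynomial and $X$ is integral,
\[
R_m\big(p^{2r}\sigma_h-\tau^*[X],\,p^{2r}Y_h\big)=|{-\tau^*}|^\beta|X|^{2\beta}+O(p^{2r})
\]
$p$-adically, uniformly in $X$. The other factors in (\ref{H}) are $p$-integral, and $\mu+2\beta=[m]+[k]-2n$. So (\ref{key}) becomes
\begin{equation}\label{cong}
\alpha^r\,W(\chi,m)=\sum_hC_h\int\chi x_p^{[m]}\,d\nu_{r,\sigma_h}+O(p^{2r}).
\end{equation}

The $\mathcal O$-valued measures form the compact metrisable space $\varprojlim_h\mathcal O[(\ZZ/p^h\ZZ)^\times]$. Hence we can let $r\to\infty$ through a subsequence of the factorials along which every $\nu_{r,\sigma_h}$ converges. As $\alpha$ is a unit, $\alpha^r\to1$. By (\ref{cong}), the measure $\nu=\sum_hC_h\lim\nu_{r,\sigma_h}$ satisfies
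\[
\int\chi x_p^{[m]}\,d\nu=W(\chi,m)
\]
for every $\chi$ and every $m$ critical for $\chi$.

Finally, $\bar\chi(q)q^{-m}$ is the integral of $\chi x_p^{[m]}$ against $q^{-1/2}\delta_{1/q}$. So $g_\tau(m)$ is its integral against a fixed finite sum of Dirac masses. Convolve $\nu$ with this sum and with $\frac12(\delta_1+\psi(-1)\delta_{-1})$, which kills the characters of the wrong parity. Then divide by $c_{f_0}(\tau)\pi^{n(n+1)}\langle f,f\rangle$. By Corollary \ref{euler}, the resulting measure satisfies (\ref{formula}). \qed

\subsection{Comparison with Mercuri's statement}

The points critical for $\chi$ are exactly those of the set $\Omega^+_{n,k}\cup\Omega^-_{n,k}$ of \cite{Mer}. The formula there carries a further factor $\mathfrak g_\tau(m)^{-1}$, a finite product of polynomials in the $\bar\chi(q)q^{-m}$ with constant term $1$. This can be inserted by one more convolution, and the result serves as both $\nu_f^+$ and $\nu_f^-$. The hypotheses $k>2n$ and $c_f(\tau)\ne0$ are not needed, and (\ref{formula}) also holds at the excluded points $n+\frac12$ and $n+\frac32$.

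We have made the following corrections to the statement in \cite[\S8.1]{Mer}.
\begin{enumerate}[(a)]
\item Ordinarity is defined there by $|\lambda_0|_p=1$, where $\lambda_0=\bar\psi(p)^np^{n(n+1-k)}\alpha$. This is the eigenvalue of a rescaled $U$. When $n=1$, the number $\alpha$ is a root of the Hecke polynomial of the Shimura lift, so the printed condition asks for slope $k-2$ rather than slope $0$. We claim no bounded measure under that literal condition.
\item The factor $p^{n\ell(n+1-k-m)}G_n(\bar\chi)\lambda_0^{-\ell}$ is replaced by the middle factor of (\ref{formula}). Our power of $p$ agrees with the one used in \cite[\S8.2]{Mer}.
\item The constant depending only on $m$ and $\mu$ is replaced by the first factor of (\ref{formula}).
\item The two parity conditions given for $\nu_f^-$ disagree. We follow the one that defines $\Omega^-_{n,k}$.
\end{enumerate}
For $n=1$, the first two factors of (\ref{formula}), together with $\pi^{-j}$, are those of Mazur, Tate and Teitelbaum \cite{MTT}.

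We end by showing that a correction is unavoidable, however ordinarity is read. The bound on $k$ below follows from $k>2n$ except when $(n,k)=(1,\frac52)$.

\begin{proposition}\label{false}
Let $k>\frac{3n}2+1$ and $c_{f_0}(\tau)\ne0$, with no assumption on $|\alpha|_p$. Then no measure takes the values printed in \cite[\S8.1]{Mer} for $\nu_f^+$ at $m=k$.
\end{proposition}

\begin{proof}
Suppose that $\nu_f^+$ does, the printed values being algebraic as that statement presupposes. Let $V$ be the part of $x_p^{[k]}\nu_f^+$ that lives on characters with $\psi\chi(-1)=(-1)^{[k]}$. For such $\chi$, Corollary \ref{euler} and (\ref{key}), with $r$ chosen as a function of $\ell$, give
\[
V(\chi)=G_n(\bar\chi)^2\,\gamma_\ell\;\mathfrak g_\tau(k)^{-1}g_\tau(k)\sum_hC_h'\,c_H(\sigma_h,Y_h).
\]
Here the $\gamma_\ell$ lie in a fixed number field and the $C_h'$ are constants. Applying a $\overline\QQ$-linear retraction $\CC\to\overline\QQ$, we may take the $C'_h$ to be algebraic. By (\ref{H}), there is then a finite extension $K/\QQ_p$ such that $\chi\mapsto V(\chi)/G_n(\bar\chi)^2$ commutes with every $\varsigma\in\operatorname{Gal}(\overline\QQ_p/K)$.

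Let $t\in\ZZ_p^\times$ be the value of the cyclotomic character at $\varsigma$. Then $\varsigma G_n(\bar\chi)=\chi^\varsigma(t)^nG_n(\bar\chi^\varsigma)$, so $\varsigma V(\chi)=\chi^\varsigma(t)^{2n}V(\chi^\varsigma)$. By Lemma \ref{unique}, the measures $\phi\mapsto\varsigma V(\varsigma^{-1}\circ\phi)$ and $V*\delta_{t^{2n}}$ coincide. Hence
\[
\varsigma V(x_p^h)=t^{2nh}\,V(x_p^h)\qquad\text{for all $h\ge1$ and all $\varsigma$.}
\]
By Tate's theorem \cite[\S3.3]{Tate}, no non-zero element of $\CC_p$ transforms by a non-zero power of the cyclotomic character. So $V(x_p^h)=0$ for all $h\ge1$, and $V=0$ by density.

However, $L(k,f,\bar\chi)\ne0$, because the Euler product converges absolutely for $\operatorname{Re}s>\frac{3n}2+1$ \cite{Sh96}. The factors $\Lambda_\tau(k)^{-1}$ and $\mathfrak g_\tau(k)^{-1}$ vanish for only finitely many $\chi$, since each prime $q\neq p$ topologically generates an open subgroup of $\ZZ_p^\times$. So $V\neq0$, a contradiction.
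\end{proof}

\begin{thebibliography}{99}

\bibitem{And} A.~N.~Andrianov, `The multiplicative arithmetic of Siegel modular forms', \emph{Russian Math. Surveys} \textbf{34} (1979), 75--148.

\bibitem{AK} A.~N.~Andrianov and V.~L.~Kalinin, `On the analytic properties of standard zeta functions of Siegel modular forms', \emph{Math. USSR-Sb.} \textbf{35} (1979), 1--17.

\bibitem{BS} S.~B\"ocherer and C.-G.~Schmidt, `$p$-adic measures attached to Siegel modular forms', \emph{Ann. Inst. Fourier} \textbf{50} (2000), 1375--1443.

\bibitem{CP} M.~Courtieu and A.~Panchishkin, \emph{Non-Archimedean $L$-functions and arithmetical Siegel modular forms}, Lecture Notes in Math. \textbf{1471}, 2nd edn, Springer (2004).

\bibitem{Hida} H.~Hida, `A $p$-adic measure attached to the zeta functions associated with two elliptic modular forms I', \emph{Invent. Math.} \textbf{79} (1985), 159--195.

\bibitem{Liu} Z.~Liu, `$p$-adic $L$-functions for ordinary families on symplectic groups', \emph{J. Inst. Math. Jussieu} \textbf{19} (2020), 1287--1347.

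\bibitem{MTT} B.~Mazur, J.~Tate and J.~Teitelbaum, `On $p$-adic analogues of the conjectures of Birch and Swinnerton-Dyer', \emph{Invent. Math.} \textbf{84} (1986), 1--48.

\bibitem{Mer1} S.~Mercuri, `The $p$-adic $L$-function for half-integral weight modular forms', \emph{Manuscripta Math.}, published online (2018).

\bibitem{Mer2} S.~Mercuri, `Algebraicity of metaplectic $L$-functions', arXiv:1811.09155.

\bibitem{Mer} S.~Mercuri, `$p$-adic $L$-functions on metaplectic groups', arXiv:1901.04361; \emph{J. London Math. Soc.} (2) \textbf{102} (2020), 229--256.

\bibitem{MW} C.~M{\oe}glin and J.-L.~Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Tracts in Math. \textbf{113}, Cambridge University Press (1995).

\bibitem{Pan} A.~Panchishkin, \emph{Non-Archimedean $L$-functions of Siegel and Hilbert modular forms}, Lecture Notes in Math. \textbf{1471}, Springer (1991).

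\bibitem{Sh82} G.~Shimura, `Confluent hypergeometric functions on tube domains', \emph{Math. Ann.} \textbf{260} (1982), 269--302.

\bibitem{Sh95} G.~Shimura, `Zeta functions and Eisenstein series on metaplectic groups', \emph{Invent. Math.} \textbf{121} (1995), 21--60.

\bibitem{Sh96} G.~Shimura, `Convergence of zeta functions on symplectic and metaplectic groups', \emph{Duke Math. J.} \textbf{82} (1996), 327--347.

\bibitem{Sh00} G.~Shimura, \emph{Arithmeticity in the theory of automorphic forms}, Math. Surveys Monogr. \textbf{82}, Amer. Math. Soc. (2000).

\bibitem{Tate} J.~Tate, `$p$-divisible groups', in \emph{Proceedings of a Conference on Local Fields}, Springer (1967), 158--183.

\end{thebibliography}
\end{document}
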